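\documentclass[twoside,letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bl}{\boldsymbol{\lambda}}

\title{FPTAS for Anti-Ferromagnetic Two-Spin Systems\\ with Degree Bounds on One Side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Lu gave a deterministic fully polynomial-time approximation scheme (FPTAS) for counting independent sets in bipartite graphs (\#BIS) with degrees at most $5$ on one side. They asked whether this extends to anti-ferromagnetic two-spin systems, and the answer has been known only for the hard-core model.
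We treat all edge weights $\beta\le\gamma$ with $\beta\gamma<1$.
For $\gamma\ge1$ we give an FPTAS whenever every degree that occurs on one side satisfies the strict tree uniqueness condition. Hence a degree bound $\Delta$ on one side leads to exactly the same threshold as a bound on both sides.
For $\gamma<1$ we reach the uniqueness threshold up to a factor $1+O(1/\Delta)$ in the external field. We also show that the exact statement fails when $\beta<\gamma<1$, where there are \#BIS-hard cases inside the uniqueness region.
Finally, we give an FPTAS for the hard-core model with two different fugacities in the whole interior of the uniqueness region of Chen, Liu and Yin.
\end{abstract}

\section{Introduction}
A two-spin system has two edge weights $\beta,\gamma$ and an external field $\lambda$, and it is anti-ferromagnetic if $\beta\gamma<1$. The case $\beta=0$, $\gamma=1$ is the hard-core model, whose partition function at $\lambda=1$ counts independent sets.
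On graphs of maximum degree $\Delta$, the approximability of these systems is governed by the uniqueness of the Gibbs measure on regular trees. There is an FPTAS if uniqueness holds strictly for all degrees up to $\Delta$~\cite{Weitz06,SST,LLY13}, and non-uniqueness implies NP-hardness~\cite{SS14}.
If the graph is also bipartite, then non-uniqueness implies \#BIS-hardness, except for the Ising model without a field~\cite{Cai16}. The problem \#BIS is complete for a large class of counting problems, for which no fully polynomial-time randomized approximation scheme (FPRAS) is known~\cite{DGGJ}.

Liu and Lu~\cite{LL15} discovered that for independent sets in a bipartite graph, a degree bound of $5$ is needed on one side only. They posed the extension to weighted independent sets and to general anti-ferromagnetic two-spin systems as an open question.
Chen, Liu and Yin~\cite{CLY23} answered the first half. For the hard-core model with degrees at most $\Delta$ on one side, they proved correlation decay and gave a fast sampler for every $\lambda$ below the threshold of the $\Delta$-regular tree.
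This paper is about the second half.

\subsection*{Our Results}
By exchanging the two spins we may assume $\beta\le\gamma$. Call a degree $k$ \emph{good} if the strict uniqueness condition holds on the $k$-regular tree. The most one could hope for is an FPTAS whenever all degrees on one side are good.

Our main result (Theorem~\ref{thm:main}) is that this holds for every anti-ferromagnetic system with $\gamma\ge1$ and every field. Together with~\cite{Cai16}, it classifies these systems under a one-sided degree bound, apart from the critical parameters. The theorem of Liu and Lu is the case $(\beta,\gamma,\lambda)=(0,1,1)$. When $\gamma>1$ all large degrees are good, so the degrees may then be unbounded on both sides.

The assumption $\gamma\ge1$ cannot be dropped. For all $\beta<\gamma<1$ and $\Delta\ge2$, we find an interval of fields for which the problem with degree bound $\Delta$ on one side is \#BIS-hard (Theorem~\ref{thm:hard}). This interval lies inside the uniqueness region if $\Delta=2$, and for any given $\Delta$ and $\beta$ if $\gamma$ is close to $1$.
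The statement is nevertheless true asymptotically. For all fixed $\beta,\gamma<1$, including the Ising model, we give an FPTAS for fields up to a factor $1+O(1/\Delta)$ from the uniqueness thresholds (Theorem~\ref{thm:small} and Corollary~\ref{cor:threshold}). We do not determine the exact threshold for $\gamma<1$.

We also obtain a new result for the hard-core model. Chen, Liu and Yin found the uniqueness region when the two sides have different fugacities. Their sampler needs uniqueness with a gap, and they left open whether a gap exists at all interior points of this region~\cite[Section~2.1]{CLY23}. We give an FPTAS at all of these points (Theorem~\ref{thm:two}).

For $\gamma\ge1$ the algorithm is Weitz's recursion~\cite{Weitz06}, taken two layers at a time as in~\cite{LL15}, and our potential function generalizes the function $\ln\ln(1+x)$ used there. The new step is the bound on the decay rate. We write the rate as a quotient of two functions, and separate them by a common tangent line at the real degree where the system would become critical. A second line handles the children that are more likely to be occupied than a leaf, and here it matters that their number is an integer. No numerical optimization is needed.
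For $\gamma<1$ we use a different recursion, which never changes an activity on the side of unbounded degree.

\subsection*{Related work}
Li, Lu and Yin~\cite{LLY12,LLY13} handle unbounded degrees on general graphs when all degrees are good, which forces $\gamma>1$. We use their idea of charging more recursion depth at vertices of large degree.
Guo and Lu~\cite{GL18} prove correlation decay for ferromagnetic systems with unbounded degrees. They also observe that the fixed spins created by Weitz's recursion are harmless when $\beta\le1\le\gamma$, and are an obstacle otherwise.
Cannon and Perkins~\cite{CP20} treat unbalanced bipartite hard-core models by cluster expansion.

The exponents of our running times depend on the parameters of the system. For the hard-core and zero-field Ising models with uniqueness at the maximum degree of the whole graph, Yin and Zhang~\cite{YZ26} obtain exponents independent of that degree.
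For \#BIS without any degree condition, Liu and Yin~\cite{LY26} give a randomized approximation in time $\exp(\widetilde O(n^{1/3}))$. Whether polynomial time is possible there remains open.

\section{Preliminary}
Fix rational numbers $\beta\ge0$ and $\gamma,\lambda>0$ with $q\triangleq\beta\gamma<1$. All constants may depend on them. The partition function of a graph $G$ is
\[
Z(G)=\sum_{\sigma}\lambda^{n_0(\sigma)}\beta^{m_0(\sigma)}\gamma^{m_1(\sigma)} .
\]
Here $\sigma$ assigns a spin $0$ or $1$ to each vertex, $n_0$ is the number of vertices of spin $0$, $m_i$ is the number of edges with both ends of spin $i$, and $0^0=1$. Exchanging the spins replaces $(\beta,\gamma,\lambda)$ by $(\gamma,\beta,1/\lambda)$.
An FPTAS approximates $Z(G)$ within a factor $e^{\pm\eps}$ in deterministic time polynomial in $1/\eps$ and the number $n$ of vertices.
Our graphs are bipartite, $G=(U\uplus V,E)$, and $\Delta_U$ is the maximum degree in $U$.

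For $d\ge1$, the map $f_d(r)=\lambda\big(\frac{\beta r+1}{r+\gamma}\big)^d$ has a unique positive fixed point $\hat r$. The degree $d+1$ is \emph{good} if $\abs{f_d'(\hat r)}<1$, and \emph{bad} if $\abs{f_d'(\hat r)}>1$. The degrees $0$ and $1$ are good by convention. We use the following theorem of Cai et al.~\cite{Cai16} only to show that our thresholds are tight: if $\Delta\ge3$ is bad, then approximating $Z$ on bipartite graphs of maximum degree $\Delta$ is \#BIS-hard, unless $\beta=\gamma$ and $\lambda=1$.

Call a vertex of spin $0$ \emph{occupied}. For a graph $H$ with activities $\ba=(\alpha_v)$, let
\[
Z(H,\ba)=\sum_{I\subseteq V(H)}q^{e(I)}\prod_{v\in I}\alpha_v ,
\]
where $e(I)$ is the number of edges inside $I$. Counting edges gives
\[
Z(G)=\gamma^{\abs{E}}Z(G,\bl),\qquad\text{where }\lambda_v\triangleq\lambda\gamma^{-\deg_G(v)} .
\]
The \emph{ratio} $R(H,\ba,v)$ is the weight of the sets containing $v$ divided by the weight of the others, so $Z(H,\ba)=(1+R(H,\ba,v))\,Z(H-v,\ba)$. Vertices of activity zero have no effect, and we always delete them.

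Let $L=\ln(1/q)\in(0,\infty]$ and
\[
\theta(y)=\ln\frac{1+y}{1+qy},\qquad g(x)=\frac{(1-e^{-x})(1-qe^{x})}{1-q}.
\]
Then $\theta$ is an increasing bijection from $[0,\infty)$ to $[0,L)$, and
\begin{equation}\label{eq:theta}
y\,\theta'(y)=g(\theta(y))=\frac{(1-q)y}{(1+y)(1+qy)}\le\frac{y}{1+y}.
\end{equation}
The substitution $r=\gamma y$ shows that
\begin{equation}\label{eq:good}
\abs{f_d'(\hat r)}=d\,g(\theta(\hat y)),\qquad\text{where }\hat y=\lambda\gamma^{-d-1}e^{-d\,\theta(\hat y)} .
\end{equation}
In particular the degree $2$ is always good, and so is every degree $k$ with $k\lambda\gamma^{-k}\le1$.

\section{The Algorithm}
We prove the following three theorems. In none of them are the degrees in $V$ restricted.

\begin{theorem}\label{thm:main}
Let $\gamma\ge1$. There is an FPTAS for $Z(G)$ on bipartite graphs $G=(U\uplus V,E)$ in which every vertex of $U$ has a good degree.
\end{theorem}

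\begin{theorem}\label{thm:small}
Let $\gamma<1$ and $\Delta\ge1$, and let $W>0$ solve $We^W=1/\lambda$. There is an FPTAS for $Z(G)$ on bipartite graphs with $\Delta_U\le\Delta$, provided that
\begin{equation}\label{eq:small}
(1-\beta\gamma)\,\lambda\gamma^{-\Delta}\,(W+1+e)<e\ln(1/\gamma).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:two}
Consider the hard-core model with rational fugacities $\lambda_U>0$ on $U$ and $\lambda_V>0$ on $V$. Let $d\ge1$ be an integer, and suppose that for some real $w>1/d$,
\[
\lambda_U\ge\lambda_U^*\triangleq\frac{w^d(d+1)^{d+1}}{(dw-1)^{d+1}}
\qquad\text{and}\qquad
\lambda_V<\lambda_V^*\triangleq\frac{d^w(w+1)^{w+1}}{(dw-1)^{w+1}} .
\]
Then there is an FPTAS for the partition function on bipartite graphs with $\Delta_U\le d+1$.
\end{theorem}

The uniqueness region of~\cite{CLY23} is defined by the same inequalities with $\le$ in place of $<$, so Theorem~\ref{thm:two} covers its interior.

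\begin{corollary}\label{cor:threshold}
Let $\beta\le\gamma$, and consider bipartite graphs with $\Delta_U\le\Delta$.
\begin{enumerate}
\item Let $\gamma\ge1$. There is an FPTAS if all degrees up to $\Delta$ are good. The problem is \#BIS-hard if one of them is bad.
\item Let $\gamma<1$ and let $\Delta$ be large. Then $\Delta$ is bad exactly for $\lambda$ in an interval $(\lambda_-,\lambda_+)$, where $\lambda_+=\infty$ if $\beta=0$. For some $C=C(\beta,\gamma)$, there is an FPTAS if $\lambda\le(1-C/\Delta)\lambda_-$ or $\lambda\ge(1+C/\Delta)\lambda_+$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first part follows from Theorem~\ref{thm:main} and~\cite{Cai16}.
For the second, let $d=\Delta-1$. As $\lambda$ grows, $\theta(\hat y)$ in~\eqref{eq:good} increases from $0$ to $L$. Since $g$ is concave, $\Delta$ is bad on an interval of fields. At its left end $a=\theta(\hat y)$ is the least root of $g(a)=1/d$. Thus $a=1/d+O(1/d^2)$ and
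\[
\lambda_-=\gamma^{\Delta}\theta^{-1}(a)\,e^{da}=\big(1+O(1/\Delta)\big)\frac{e\gamma^\Delta}{(1-q)\Delta}.
\]
For $\lambda_-/2\le\lambda\le\lambda_-$ we have $W=\Delta\ln(1/\gamma)+O(1)$, so the left side of~\eqref{eq:small} is $(1+O(1/\Delta))(\lambda/\lambda_-)\,e\ln(1/\gamma)$. It is also increasing in $\lambda$, because $\lambda W=e^{-W}$. This settles small fields. Large fields follow by exchanging the spins.
\end{proof}

To treat the theorems together, we write $\lambda_U=\lambda_V=\lambda$ except in Theorem~\ref{thm:two}.

\subsection{Counting from Likelihood Ratios}
We start from Weitz's identity in our notation.

\begin{lemma}\label{lem:step}
Let $v$ have neighbors $v_1,\dots,v_k$ in $H$. Let $\ba^{(i)}$ be obtained from $\ba$ by multiplying the activities of $v_1,\dots,v_{i-1}$ by $q$. Then
\[
R(H,\ba,v)=\alpha_v\exp\Big(-\sum_{i=1}^k\theta\big(R(H-v,\ba^{(i)},v_i)\big)\Big).
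\]
\end{lemma}
\begin{proof}
The ratio equals $\alpha_vZ(H-v,\ba^{(k+1)})/Z(H-v,\ba^{(1)})$. Passing from $\ba^{(i)}$ to $\ba^{(i+1)}$ multiplies the partition function by $(1+qR_i)/(1+R_i)$, where $R_i=R(H-v,\ba^{(i)},v_i)$.
\end{proof}

Enumerate $V$ as $v_1,\dots,v_{\abs V}$ and let $G_i=G-\set{v_1,\dots,v_{i-1}}$. Then
\[
Z(G,\bl)=\prod_{u\in U}(1+\lambda_u)\prod_{i}\big(1+R(G_i,\bl,v_i)\big).
\]
Apply Lemma~\ref{lem:step} once to each of these ratios. This expresses $Z(G)$ in terms of $\abs E$ numbers of the form $\theta(R(H,\ba,u))$ with $u\in U$. An additive error $\eta$ in each of them changes $\ln Z(G)$ by at most $\eta\abs E$. It therefore suffices to compute these numbers within $\eta$ in time polynomial in $n$ and $1/\eta$.

\subsection{Two Tree Recursions}
Each of our recursions expresses a \emph{message} at a vertex of $U$ as a function $F$ of messages at vertices of $U$ in smaller graphs.

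\paragraph{Recursion A, for $\gamma\ge1$.}
Let $c=\ln\gamma\ge0$. The message of $(H,\ba,u)$ is $\ln z$, where
\[
z=\theta(R(H,\ba,u))+c .
\]
Apply Lemma~\ref{lem:step} at $u$, and again at each neighbor $v_i$ of $u$. Let $w_i$ be the number of neighbors of $v_i$ in the second application, and let $\ln z_{ij}$ be their messages. Then
\begin{equation}\label{eq:A}
y_i=\alpha^{(i)}_{v_i}\exp\Big(-\sum_{j=1}^{w_i}(z_{ij}-c)\Big),\qquad
y_0=\alpha_u\exp\Big(-\sum_i\theta(y_i)\Big),\qquad
z=\theta(y_0)+c .
\end{equation}
In every instance that arises, $H$ is an induced subgraph of $G$ and $\alpha_v=\lambda_vq^{k_v}>0$, where $k_v$ is at most the number of deleted neighbors of $v$. For the current vertex, $k_v$ is strictly smaller than this number, since Lemma~\ref{lem:step} does not change the activity of the vertex it moves to.

Let $d=\deg_G(u)-1$ and $\lambda'=\lambda_U\gamma^{-d-1}$. Form a list $x_1,\dots,x_d\in[0,L]$ from the numbers $x_i=\theta(y_i)$, then $k_u$ copies of $L$, and then zeros. Note that $k_u=0$ if $q=0$. With this notation,
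\begin{equation}\label{eq:y0}
y_0=\lambda'e^{-(x_1+\dots+x_d)} .
\end{equation}
Suppose that all $z_{ij}\ge c$. Then $z\le z_{\max}\triangleq c+\theta(\lambda_U)$. If $\gamma>1$, then $z\ge z_{\min}\triangleq c>0$. If $\gamma=1$, then $d$ is bounded (for Theorem~\ref{thm:main}, see the remark after~\eqref{eq:crit}), and each $x_i$ is at most $\theta(\lambda_V)$ or equals a finite $L$. So~\eqref{eq:y0} again gives $z\ge z_{\min}$ for a constant $z_{\min}>0$. Hence all messages lie in $J=[\ln z_{\min},\ln z_{\max}]$, and $F$ takes values in $J$ when its arguments do.

\paragraph{Recursion B, for $\gamma<1$.}
Let $\rho=(1-q)\lambda\gamma^{-\Delta}$. The message of $(H,\ba,u)$ is $\theta(R(H,\ba,u))$.
Let $S$ be a random subset of $N_H(u)$ that contains each vertex independently with probability $1-q$. As in the Fortuin--Kasteleyn expansion, $q^{\abs{I\cap N_H(u)}}$ is the probability that $S\cap I=\emptyset$. Therefore
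\begin{equation}\label{eq:B1}
R(H,\ba,u)=\alpha_u\,\mathbb E_S\,\frac{Z(H-u-S,\ba)}{Z(H-u,\ba)}=\alpha_u\,\mathbb E_S\prod_{v\in S}\frac1{1+y_{S,v}} .
\end{equation}
Here $y_{S,v}$ is the ratio at $v$ after deleting $u$ and the earlier vertices of $S$. Lemma~\ref{lem:step} at $v$ gives
\begin{equation}\label{eq:B2}
y_{S,v}=\lambda_v\exp\Big(-\sum_{j=1}^{w_{S,v}}\xi_{S,v,j}\Big),
\end{equation}
where the $\xi_{S,v,j}$ are the messages at the $w_{S,v}$ remaining neighbors of $v$. Activities in $V$ never change, which is why $\lambda_v$ appears here, and activities in $U$ never increase. Since $\theta'\le1-q$, all messages lie in $J=[0,\rho]$, and $F$ takes values in $J$ when its arguments do.

\subsection{Computation Tree}
We give each argument of $F$ an integer cost. In Recursion~A the cost of $\ln z_{ij}$ is $d+w_i$. In Recursion~B the cost of $\xi_{S,v,j}$ is $2\Delta+w_{S,v}$. Write the arguments as $\xi_1,\dots,\xi_r$ and their costs as $\ell_1,\dots,\ell_r$. Since $we^{-w}\le1/e$ and $\Delta2^\Delta\le e^{2\Delta}$, in both cases
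\begin{equation}\label{eq:kraft}
\sum_je^{-\ell_j}\le\frac12 .
\end{equation}
The next lemma is proved in Section~\ref{sec:cd}.

\begin{lemma}[Correlation Decay]\label{lem:cd}
Consider Recursion~A in the setting of Theorem~\ref{thm:main} or~\ref{thm:two}, or Recursion~B in the setting of Theorem~\ref{thm:small}. There are constants $\kappa<1$ and $\sigma_0,C>0$ such that at every step, and everywhere on $J^r$,
\[
\text{(a)}\quad\sum_j\abs{\partial_jF}\le\kappa,
\qquad\qquad
\text{(b)}\quad\sum_j\abs{\partial_jF}\,e^{\sigma_0\ell_j}\le C .
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:small} and~\ref{thm:two}]
Let $\sigma=\sigma_0\min\set{1,(1-\kappa)/C}$. By convexity $e^{\sigma\ell_j}\le1+(\sigma/\sigma_0)e^{\sigma_0\ell_j}$, and so $\sum_j\abs{\partial_jF}e^{\sigma\ell_j}\le1$.

For a message $\xi=F(\xi_1,\dots,\xi_r)$ and an integer budget $\ell$, define
\[
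\xi[\ell]=\begin{cases}\min J&\text{if }\ell\le0,\\ F(\xi_1[\ell-\ell_1],\dots,\xi_r[\ell-\ell_r])&\text{if }\ell>0.\end{cases}
\]
Induction and the mean value theorem give $\abs{\xi[\ell]-\xi}\le\abs Je^{-\sigma\ell}$, where $\abs J$ is the length of $J$. Induction and~\eqref{eq:kraft} show that computing $\xi[\ell]$ involves at most $2e^\ell$ calls with a positive budget. Each such call takes time polynomial in $n$, including its calls with nonpositive budget. So $\ell=O(\log(1/\eta))$ gives error $\eta/2$ in polynomial time. By~(a), rounding each value within $J$ to precision $(1-\kappa)\eta/2$ adds an error of at most $\eta/2$.
\end{proof}

\section{Analysis and Correlation Decay}\label{sec:cd}
In Section~\ref{sec:rates} we reduce Lemma~\ref{lem:cd}, in the setting of Theorem~\ref{thm:main}, to two inequalities. They are proved in Section~\ref{sec:tangent}. Sections~\ref{sec:two} and~\ref{sec:small} treat the other two settings.

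\subsection{Amortized Decay Rates}\label{sec:rates}
Consider a step of Recursion~A with $d\ge1$, as there is nothing to prove for $d=0$. Put $x_0=\theta(y_0)$ and $P_i=\sum_jz_{ij}$. By~\eqref{eq:theta} and~\eqref{eq:A}, the arguments below $v_i$ contribute
\begin{equation}\label{eq:rate}
\kappa_i\triangleq\sum_j\abs{\frac{\partial\ln z}{\partial\ln z_{ij}}}=\frac{g(x_0)\,g(x_i)\,P_i}{x_0+c}
\end{equation}
to the sum in~(a). Since $\gamma\ge1$ and $\deg_G(v_i)\ge w_i+1$, the activity of $v_i$ is at most $\lambda_V\gamma^{-w_i-1}$. Hence
\begin{equation}\label{eq:yi}
y_i\le\lambda_V\gamma^{-1}e^{-P_i}.
\end{equation}
Using $g(x_0)\le y_0\le\lambda'$, $g(x_i)\le y_i$ and $P_i\ge w_iz_{\min}$, we get
\begin{equation}\label{eq:crude}
\kappa_i=O\big(\gamma^{-d}P_ie^{-P_i}\big)=O\big(\gamma^{-d}e^{-w_iz_{\min}/2}\big).
\end{equation}
This proves~(b) with $\sigma_0=z_{\min}/2$. Indeed, if $\gamma>1$ the sum is $O(d\gamma^{-d/2})$, and if $\gamma=1$ then $d$ is bounded.

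We turn to~(a). Given $\lambda'$, let
\[
X(t)=\theta(\lambda'e^{-t}),\qquad T=X^{-1},\qquad m(t)=\frac{X(t)}{g(X(t))},\qquad h(x)=T(x)\,g(x).
\]
The function $X$ is a decreasing bijection from $\mathbb R$ to $(0,L)$, with $X'=-g(X)$. By continuity we set $h(0)=0$, and $h(L)=0$ if $L$ is finite. Let $A(x)=1/(e^x-1)$ and $B(x)=1/(e^{L-x}-1)$, with $B=0$ if $q=0$. Direct computation gives
\begin{equation}\label{eq:g}
\frac1g=1+A+B,\qquad\frac{g'}g=A-B,\qquad-g''=\frac{e^{-x}+qe^x}{1-q}=g\cdot\big(A(1+B)+B(1+A)\big).
\end{equation}

\begin{claim}\label{cl:m}
The function $m$ is decreasing and convex, and $-m'\le m-1$.
\end{claim}
\begin{proof}
At $x=X(t)$ we have $-m'(t)=1-xg'/g=1-xA+xB$. This is positive and increasing in $x$, which gives the first two statements. Moreover $m-1+m'=x(1+2A)-2=x\coth(x/2)-2\ge0$.
\end{proof}

So there is a unique $t_*$ with $m(t_*)=t_*$, and $t_*>1$. Put
\begin{equation}\label{eq:crit}
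a=X(t_*),\qquad D=\frac{t_*}a=\frac1{g(a)} .
\end{equation}
The degree $d+1$ is good if and only if $d<D$. To see this, let $\hat t$ solve $\hat t=dX(\hat t)$. By~\eqref{eq:good}, $\abs{f_d'(\hat r)}=\hat t/m(\hat t)$. This is less than $1$ exactly when $\hat t<t_*$, and $t/X(t)$ is increasing for $t>0$. If $\gamma=1$, then $\lambda'$ and $D$ do not depend on $d$, so the good degrees are bounded.

In the next two claims, $d<D$ is a positive integer, $x_1,\dots,x_d$ are real numbers in $[0,L]$, $t=\sum_{i=1}^dx_i$ and $x_0=X(t)$.

\begin{claim}\label{cl:first}
$g(x_0)\sum_{i=1}^dg(x_i)\le1/D$.
\end{claim}

\begin{claim}\label{cl:second}
$\sum_{i=1}^dh(x_i)\le m(t)-(D-d)a$.
\end{claim}

Claim~\ref{cl:first} is a form of the contraction used for bounded degrees in~\cite{LLY13}. Claim~\ref{cl:second} is what allows unbounded degrees in $V$.

\begin{proof}[Proof of Lemma~\ref{lem:cd}(a) for Theorem~\ref{thm:main}]
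By~\eqref{eq:yi}, $P_i\le\ln(\lambda'/y_i)+dc=T(x_i)+dc$. By~\eqref{eq:y0}, $x_0=X(t)$. Both $g$ and $h$ vanish at the entries $0$ and $L$ that were added to the list. Since $g(x_0)=x_0/m(t)$ and $m(t)\le m(0)$, the two claims give
\[
\sum_i\kappa_i\le\frac{x_0}{x_0+c}\cdot\frac{\sum_ih(x_i)}{m(t)}+\frac c{x_0+c}\cdot d\,g(x_0)\sum_ig(x_i)
\le\max\set{1-\frac{(D-d)a}{m(0)},\ \frac dD}.
\]
The right side is less than $1$ and depends only on $d$. If $\gamma=1$, there are finitely many values of $d$. If $\gamma>1$, then~\eqref{eq:crude} gives $\sum_i\kappa_i\le1/2$ for all but finitely many $d$. So one constant $\kappa<1$ works for all good degrees.
\end{proof}

\subsection{Choice of Tangent Lines}\label{sec:tangent}

\begin{proof}[Proof of Claim~\ref{cl:first}]
As $g$ is concave and $g(0)=0$, we have $\sum_ig(x_i)\le Dg(t/D)$. The function $\psi=\sqrt g$ is concave too. The derivative of $1/\psi(X(t))$ is $\psi'(X(t))$, which increases with $t$, so $1/\psi(X(t))$ is convex. The concave function $D\psi(t/D)$ and the convex function $1/\psi(X(t))$ have the same value $1/\psi(a)$ and the same slope $\psi'(a)$ at $t=t_*$. Hence the first is at most the second, that is, $D^2g(t/D)\,g(x_0)\le1$.
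\end{proof}

For Claim~\ref{cl:second}, put $b=L-a\in(0,\infty]$ and $\mu=-m'(t_*)=1-aA(a)+aB(a)$. Since $T'=-1/g$,
\[
h'=-1+Tg',\qquad h''=-\frac{g'}g+Tg''.
\]
In particular $h(a)=a$ and $h'(a)=-\mu$, so the slope of $h$ at $a$ is that of $m$ at $t_*$. The function $h$ need not be concave, and the next lemma says where it lies below this tangent. We write $s_+=\max\set{s,0}$.

\begin{lemma}\label{lem:tangent}
\begin{enumerate}
\item If $a>b$, then $h(x)-a\le\mu(a-x)$ for all $x\in[0,L]$.
\item If $a\le b$, then $h(x)-a\le\mu(a-x)-\frac{D-1}2(a-x)_+^2$ for all $x\in[0,X(0)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a>b$, so that $L$ is finite. We have
\[
\frac{h''(x)}{\abs{g''(x)}}=\frac{\tanh(x-L/2)}{g(x)}-T(x).
\]
The first term is odd about $L/2$ and increasing on $[L/2,L)$, and $T$ is decreasing. So the right side increases on $(0,L)$. At $x=a$ it equals $(\tanh(a-L/2)-a)/g(a)<0$. Hence $h$ is concave up to a point beyond $a$, and convex after it. It remains to check the inequality at $x=L$, where it reads $\mu b\le a$. This is the same as
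\[
\frac1a-\frac1{e^a-1}\le\frac1b-\frac1{e^b-1}.
\]
It holds because $1/x-1/(e^x-1)$ has derivative $(2\sinh(x/2))^{-2}-x^{-2}<0$.

Now let $a\le b$, so that $g'(a)\ge0$. For $a\le x\le X(0)$ we have $0\le T(x)\le t_*$ and $g'(x)\le g'(a)$. Thus $h'(x)\le h'(a)$, which gives the bound on this range. For $0<x\le a$, each of $g'/g$, $T$ and $-g''$ is at least its value at $a$. So by~\eqref{eq:g}, with $A$ and $B$ evaluated at $a$,
\[
-h''(x)\ge A-B+aA(1+B)+aB(1+A).
\]
Here $a(1+A)=a/(1-e^{-a})\ge1$, and hence $aA\ge e^{-a}\ge e^{-b}=B/(1+B)$. It follows that $-h''(x)\ge A+B=D-1$.
\end{proof}

When $a\le b$, the tangent may fail for $x>X(0)$. Such values do occur, for instance for the copies of $L$ in the list. For them we use a flatter line. If $b=\infty$, read $e^{-b}$ and $\nu b$ below as $0$.

\begin{lemma}\label{lem:flat}
Let $a\le b$. Put $\nu=(t_*-1)e^{-b}$ and $\delta=(t_*-1)(1-e^{-b})-\nu b$. Then $0\le\nu\le\mu$ and $\delta\ge0$, and
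\begin{gather}
m(t_*+\tau)-t_*\ge-\nu\tau-\delta\qquad\text{for all real }\tau,\label{eq:flat1}\\
\tfrac12(\mu-\nu)^2+\nu b+\delta\le a.\label{eq:flat2}
\end{gather}
\end{lemma}
\begin{proof}
We have $\delta\ge0$ since $e^b\ge1+b$. Let $\omega=1-aA(a)>0$. Then $\mu=\omega+aB(a)$ and $t_*-1=a-\omega+aB(a)$. As $B(a)(1-e^{-b})=e^{-b}$, we obtain
\[
\nu b+\delta=a-\omega(1-e^{-b}),\qquad\mu-\nu=\omega(1+e^{-b}).
\]
So $\nu\le\mu$, and~\eqref{eq:flat2} is equivalent to $\omega(1+e^{-b})^2\le2(1-e^{-b})$. This follows from
\[
\omega\le1-\frac{2\tanh(a/2)}{e^a-1}=\tanh(a/2)\le\tanh(b/2)=\frac{1-e^{-b}}{1+e^{-b}} .
\]
For $\tau<0$, convexity gives $m(t_*+\tau)-t_*\ge-\mu\tau\ge-\nu\tau$. For $\tau\ge0$, the last part of Claim~\ref{cl:m} gives $m(t_*+\tau)-t_*\ge(t_*-1)(e^{-\tau}-1)$. This convex function lies above its tangent at $\tau=b$ (its asymptote if $b=\infty$), which is $-\nu\tau-\delta$.
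\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:second}]
Let $s=\sum_{i=1}^d(a-x_i)$. We show that
\begin{equation}\label{eq:goal}
\sum_{i=1}^d\big(h(x_i)-a\big)\le m(t_*-s)-t_* .
\end{equation}
The claim follows, because $t_*=Da$, $t_*-s=t+(D-d)a\ge t$, and $m$ is decreasing.

Suppose that $a>b$, or that all $x_i\le X(0)$. By Lemma~\ref{lem:tangent} the left side of~\eqref{eq:goal} is at most $\mu s$. By convexity the right side is at least $\mu s$.

Otherwise $a\le b$, and the number $k$ of indices with $x_i>X(0)$ is at least $1$. For these indices $h(x_i)\le0$ and $x_i-a\le b$. Let $s'$ be the sum of $a-x_i$ over the other indices, of which there are fewer than $D-1$. By Lemma~\ref{lem:tangent} and the Cauchy--Schwarz inequality, the left side of~\eqref{eq:goal} is at most
\[
-ka+\mu s'-\tfrac12(s'_+)^2\le-ka+\nu s'+\tfrac12(\mu-\nu)^2 .
\]
By~\eqref{eq:flat1}, the right side is at least $\nu s-\delta\ge\nu s'-k\nu b-\delta$. Since $k\ge1$, inequality~\eqref{eq:flat2} gives $\frac12(\mu-\nu)^2+k\nu b+\delta\le ka$, which proves~\eqref{eq:goal}.
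\end{proof}

\subsection{Two Fugacities}\label{sec:two}
\begin{proof}[Proof of Lemma~\ref{lem:cd}(a) for Theorem~\ref{thm:two}]
Here $q=c=0$ and $g(x)=1-e^{-x}$. Pad the list $x_1,x_2,\dots$ with zeros to the length $d$ in the theorem. We now define $m$ using $\lambda'=\lambda_U^*$, and $T,h$ using $\lambda'=\lambda_V^*$. On $[0,\theta(\lambda_V^*)]$ we have $T\ge0$, so $h$ is concave there. Let
\[
r_U=\frac{d+1}{dw-1},\qquad r_V=\frac{w+1}{dw-1},\qquad a_U=\ln(1+r_U),\qquad a_V=\ln(1+r_V).
\]
Substitution shows that
\[
\lambda_U^*=r_Ue^{da_V},\qquad\lambda_V^*=r_Ve^{wa_U},\qquad dw\,g(a_U)g(a_V)=1,\qquad we^{-a_V}=1/r_U .
\]
Hence
\[
d\,h(a_V)=dw\,a_U\,g(a_V)=\frac{a_U}{g(a_U)}=m(da_V),\qquad h'(a_V)=-1+\frac{a_U}{r_U}=m'(da_V).
\]
Since $h$ is concave and $m$ is convex, $\sum_ih(x_i)\le m(t)$, where $t=\sum_ix_i$.

The function $x/g(x)$ is increasing and $\lambda_U\ge\lambda_U^*$, so $x_0/g(x_0)\ge m(t)$. By~\eqref{eq:yi}, $P_i\le T(x_i)-\zeta$, where $\zeta=\ln(\lambda_V^*/\lambda_V)>0$. Thus~\eqref{eq:rate} gives
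\[
\sum_i\kappa_i\le\frac{\sum_ih(x_i)-\zeta\sum_ig(x_i)}{m(t)} .
\]
The right side is continuous on the compact set $[0,\theta(\lambda_V)]^d$. It is $0$ at the origin and less than $1$ elsewhere, so its maximum is less than $1$.
\end{proof}

\subsection{The Case $\gamma<1$}\label{sec:small}
\begin{proof}[Proof of Lemma~\ref{lem:cd} for Theorem~\ref{thm:small}]
Let $\chi=\ln(1/\gamma)-\rho$. Condition~\eqref{eq:small} says that $\rho(W+1)<e\chi$, and in particular $\chi>0$. Fix $S$ and $v\in S$, and write $y=y_{S,v}$, $w=w_{S,v}$ and $p=y/(1+y)$. Since $\lambda_v\ge\lambda\gamma^{-w}$ and all messages are at most $\rho$, equation~\eqref{eq:B2} gives
\begin{equation}\label{eq:large}
y\ge\lambda e^{\chi w}.
\end{equation}
Let $Q_S=\sum_{v\in S}\ln(1+y_{S,v})$. By~\eqref{eq:B1} and $\alpha_u\theta'\le\rho$, the $w$ arguments below $(S,v)$ contribute at most
\[
\rho\,\mathbb P(S)\,e^{-Q_S}\,pw
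\]
to the sum in~(a). By~\eqref{eq:large} this is at most $\rho\lambda^{-1}we^{-\chi w}$, which proves~(b) with $\sigma_0=\chi/2$.

For~(a), note that $\ln(p/\lambda)=W+\ln(Wp)\le W+Wp/2$ and $p+p^2/2\le\ln(1+y)$. So by~\eqref{eq:large},
\[
\chi\,pw\le p\ln\frac y\lambda=p\ln\frac p\lambda+p\ln(1+y)\le(W+1)\ln(1+y).
\]
Summing over $v$ and $S$ gives
\[
\sum_j\abs{\partial_jF}\le\frac{\rho(W+1)}\chi\,\mathbb E_S\big[Q_Se^{-Q_S}\big]\le\frac{\rho(W+1)}{e\chi}<1 .\qedhere
\]
\end{proof}

\section{Hardness Inside the Uniqueness Region}
For $\beta<\gamma<1$, the quotient $(1-\gamma^k)/(1-\beta^k)$ increases strictly with $k$. So the interval in the next theorem is not empty.

\begin{theorem}\label{thm:hard}
Let $\beta<\gamma<1$, $\Delta\ge2$ and
\[
\frac{1-\gamma}{1-\beta}<\lambda<\frac{1-\gamma^\Delta}{1-\beta^\Delta}.
\]
If $Z(G)$ has an FPTAS or an FPRAS on bipartite graphs with $\Delta_U\le\Delta$, then so does \#BIS.
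\end{theorem}

By the remark after~\eqref{eq:good}, all degrees up to $\Delta$ are good throughout this interval if $\Delta=2$. The same holds for any fixed $\Delta$ and $\beta$ once $\gamma$ is close to $1$, since the upper end of the interval then tends to $0$. Hence Theorem~\ref{thm:main} extends to no pair $\beta<\gamma<1$, unless \#BIS has an FPTAS.

The reduction combines ferromagnetic couplings with fields of both signs, following Goldberg and Jerrum~\cite{GJ07}. Tuning the fields with gadgets is an idea from~\cite{LLZ14}.

\begin{proof}
Summing out a vertex of $U$ of degree $k$ with $j$ occupied neighbors gives the factor $\phi_k(j)=\lambda\beta^j+\gamma^{k-j}>0$. The assumption on $\lambda$ says that
\[
p_1\triangleq\ln\frac{\phi_1(0)}{\phi_1(1)}>0,\qquad p_\Delta\triangleq\ln\frac{\phi_\Delta(\Delta)}{\phi_\Delta(0)}>0 .
\]
By H\"older's inequality, which is strict as $\beta\gamma\ne1$, we have $\Lambda\triangleq\phi_2(0)\phi_2(2)/\phi_2(1)^2>1$. For the same reason there is $c_0>0$ with
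\begin{equation}\label{eq:chord}
\ln\frac{\phi_\Delta(j)}{\phi_\Delta(0)}\le\frac j\Delta\,p_\Delta-c_0\qquad(0<j<\Delta).
\end{equation}

\emph{Fine fields.} A \emph{tuner} of type $t\ge0$ at a vertex $v\in V$ is a path of length two from $v$ to a new vertex of $V$ that carries $t$ pendant neighbors. Summing it out adds $\pi(\lambda e^{-p_1t})$ to the logarithm of the weight of $v$ being occupied, relative to being unoccupied, where
\[
\pi(r)=\ln\frac{r\phi_2(2)+\phi_2(1)}{r\phi_2(1)+\phi_2(0)} .
\]
Since $\Lambda>1$, we have $\pi'>0$ on $[0,\lambda]$. So $\eps_t\triangleq\pi(\lambda e^{-p_1t})-\pi(0)=\Theta(e^{-p_1t})$. Any target in $[0,\Delta p_1]$ can be approximated within $\eps_\tau$ by greedily adding copies of $\eps_0,\dots,\eps_\tau$, and each is used $O(1)$ times. We pad with tuners of type $2\tau$ up to a number $M=O(\tau)$ that does not depend on the target. Together they add $M\pi(0)$ plus the target, with error $O(e^{-p_1\tau})$.

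\emph{The construction.} Let $H$ be a bipartite graph with sides $Y,Y'$ and $n$ vertices, let $0<\eps<1$, and put $s=n+\lceil\ln(1/\eps)\rceil$. Let $N'$ and $\tau$ be large constant multiples of $s$, and then let $N$ be a large constant multiple of $ns$.
For each vertex $y$ of $H$, create a \emph{block} of $\Delta$ vertices of $V$, one of which is its \emph{port}. Add $N$ vertices of $U$ adjacent to the whole block, $N_y$ pendant neighbors at each vertex of the block, and $M$ tuners at the port. For each edge of $H$, add $N'$ vertices of $U$ adjacent to the two ports. The resulting graph $G$ has $\Delta_U\le\Delta$.

Consider an edge $yy'$ with $y\in Y$, and let $i,i'\in\set{0,1}$ indicate whether the ports of $y,y'$ are occupied. Then
\[
\phi_2(i+i')=\phi_2(0)\Big(\frac{\phi_2(2)}{\phi_2(1)}\Big)^{i}\Big(\frac{\phi_2(1)}{\phi_2(0)}\Big)^{i'}\Lambda^{-i(1-i')}.
\]
Call the edge \emph{violated} if $(i,i')=(1,0)$. After summing out all vertices outside the blocks, a configuration of the blocks has weight
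\[
C_0\,\Lambda^{-N'\cdot\#\set{\text{violated edges}}}\prod_ye^{\Omega_y},\qquad
\Omega_y=N\ln\frac{\phi_\Delta(j)}{\phi_\Delta(0)}+j(\ln\lambda-N_yp_1)+i\,\Pi_y .
\]
Here $C_0>0$ is an easily computed number, $j$ is the number of occupied vertices in the block of $y$, and $i$ indicates whether its port is occupied. The term $\Pi_y=O(ns)$ collects the fields from the edges and the tuners.

Let $\Omega_y^*=Np_\Delta+\Delta(\ln\lambda-N_yp_1)+\Pi_y$ be the value of $\Omega_y$ for a fully occupied block. If we count the tuners as $M\pi(0)$ and take $N_y=0$, this is positive by the choice of $N$. Choose $N_y=O(ns)$ to bring it into $(-\Delta p_1,0]$. Then choose the tuners so that $\abs{\Omega_y^*}\le\eps/(10n)$. These choices only require comparing products of rational numbers.

\emph{Correctness.} An empty block has $\Omega_y=0$. By~\eqref{eq:chord}, a block that is neither empty nor full has $\Omega_y\le1+\abs{\Pi_y}-c_0N\le-c_0N/2$.
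The configurations in which all blocks are empty or full, and no edge is violated, are in bijection with the independent sets of $H$: take the full blocks in $Y$ and the empty blocks in $Y'$. Each of them has weight $C_0e^{\pm\eps/10}$. All other configurations together have weight at most
\[
C_0\,2^{\Delta n}e^{\eps/10}\max\set{\Lambda^{-N'},e^{-c_0N/2}}\le C_0\,\eps/10 .
\]
Since $H$ has at least one independent set, $Z(G)/C_0$ is within a factor $e^{\pm\eps/5}$ of the number of its independent sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cai16}
J.-Y. Cai, A.~Galanis, L.~A. Goldberg, H.~Guo, M.~Jerrum, D.~\v{S}tefankovi\v{c}, and E.~Vigoda.
\newblock \#BIS-hardness for 2-spin systems on bipartite bounded degree graphs in the tree non-uniqueness region.
\newblock {\em J. Comput. Syst. Sci.}, 82(5):690--711, 2016.

\bibitem{CP20}
S.~Cannon and W.~Perkins.
\newblock Counting independent sets in unbalanced bipartite graphs.
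\newblock In {\em Proceedings of SODA}, 2020.

\bibitem{CLY23}
X.~Chen, J.~Liu, and Y.~Yin.
\newblock Uniqueness and rapid mixing in the bipartite hardcore model.
\newblock In {\em Proceedings of FOCS}, 2023. Full version arXiv:2305.00186.

\bibitem{DGGJ}
M.~Dyer, L.~A. Goldberg, C.~Greenhill, and M.~Jerrum.
\newblock The relative complexity of approximate counting problems.
\newblock {\em Algorithmica}, 38(3):471--500, 2004.

\bibitem{GJ07}
L.~A. Goldberg and M.~Jerrum.
\newblock The complexity of ferromagnetic Ising with local fields.
\newblock {\em Combin. Probab. Comput.}, 16(1):43--61, 2007.

\bibitem{GL18}
H.~Guo and P.~Lu.
\newblock Uniqueness, spatial mixing, and approximation for ferromagnetic 2-spin systems.
\newblock {\em ACM Trans. Comput. Theory}, 10(4), 2018.

\bibitem{LLY12}
L.~Li, P.~Lu, and Y.~Yin.
\newblock Approximate counting via correlation decay in spin systems.
\newblock In {\em Proceedings of SODA}, pages 922--940, 2012.

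\bibitem{LLY13}
L.~Li, P.~Lu, and Y.~Yin.
\newblock Correlation decay up to uniqueness in spin systems.
\newblock In {\em Proceedings of SODA}, pages 67--84, 2013.

\bibitem{LL15}
J.~Liu and P.~Lu.
\newblock FPTAS for \#BIS with degree bounds on one side.
\newblock In {\em Proceedings of STOC}, 2015. arXiv:1412.0073.

\bibitem{LLZ14}
J.~Liu, P.~Lu, and C.~Zhang.
\newblock The complexity of ferromagnetic two-spin systems with external fields.
\newblock In {\em Proceedings of APPROX/RANDOM}, pages 843--856, 2014.

\bibitem{LY26}
J.~Liu and Y.~Yin.
\newblock Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time.
\newblock arXiv:2611.06657, 2026.

\bibitem{SST}
A.~Sinclair, P.~Srivastava, and M.~Thurley.
\newblock Approximation algorithms for two-state anti-ferromagnetic spin systems on bounded degree graphs.
\newblock In {\em Proceedings of SODA}, pages 941--953, 2012.

\bibitem{SS14}
A.~Sly and N.~Sun.
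\newblock Counting in two-spin models on $d$-regular graphs.
\newblock {\em Ann. Probab.}, 42(6):2383--2416, 2014.

\bibitem{Weitz06}
D.~Weitz.
\newblock Counting independent sets up to the tree threshold.
\newblock In {\em Proceedings of STOC}, pages 140--149, 2006.

\bibitem{YZ26}
Y.~Yin and X.~Zhang.
\newblock Deterministic approximate counting beyond bounded degree.
\newblock arXiv:2611.41741, 2026.

\end{thebibliography}
\end{document}
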